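\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}
\def\Ad{\mathrm{Ad}\,}
\def\IM{\mathrm{Im}\,}
\def\ovl{\overline}
\def\wh{\widehat}
\def\inv{^{-1}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\QED{\hspace*{\fill}$\square$\medskip}

\title{\bf Modular flow for disjoint intervals \\ from partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Casini-Huerta formula for the vacuum modular
group of the free chiral Fermi field on any finite union of disjoint
intervals. A single partial fraction identity solves the differential
equation for the mixing and makes the KMS property evident. We also show
that the geometric modular action of product states in boundary conformal
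QFT follows from a formula for relative commutants.
\end{abstract}

\section{Introduction}

The modular group of a local algebra is defined by the algebra and a state
alone, and yet it often moves observables along a flow in spacetime. The
basic examples are the vacuum modular groups of wedges \cite{BW} and, in
chiral conformal QFT, of intervals \cite{BGL,GF}. For a union of several
intervals the vacuum correlates the components, and the picture changes.
Casini and Huerta \cite{CH} found that the free Fermi field then follows a
geometric flow in each component, while an orthogonal matrix ``mixes'' the
components.

Longo, Martinetti and Rehren \cite{LMR} proved this formula for symmetric
unions, that is, for the preimages of an arc under $z\mapsto z^n$. They
exponentiate the generator of the mixing and verify the KMS condition by
means of three trigonometric identities. The shortest later proof known to
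us is that of Rehren and Tedesco \cite{RT}, again for symmetric unions. It
identifies one Fermi field with $n$ independent ones by relabelling Fourier
modes, diagonalizes the generator of the mixing by sums over roots of unity,
and matches the two constructions. For general unions, \cite{RT} takes the
flow as known and decouples it by a path-ordered exponential. The general
case has been treated by a Riemann-Hilbert problem \cite{H}, by constructing
a complete set of eigenfunctions of the two-point kernel \cite{ACHP}, and by
resolvent methods \cite{EFRS}.

In Sect.\ \ref{sec:vac} we prove the formula for all unions at once. We read
off $n$ vectors in $\RR^n$ from the partial fraction expansion of the
uniformizing function and compute their scalar products. This is the only
computation. At coinciding arguments it says that the vectors are
orthonormal, its derivative is the differential equation for the mixing, and
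at distinct arguments it turns the vacuum two-point function into a thermal
one. No matrix is diagonalized or exponentiated, no sum over the intervals
has to be evaluated, and no spectral problem is solved.

The ingredients have a history. The idea of decoupling the mixing into $n$
independent fields is from \cite{RT}, and the final appeal to the KMS
condition is as in \cite{LMR}. The partial fraction identity is a classical
factorization of the B\'ezoutian, and the resulting orthonormal bases are
finite-dimensional Clark bases \cite{Cl}. Rational functions of the same kind
occur in the eigenfunctions of \cite{ACHP}. The closest analytic relative of
our argument is the diagonalization of the multi-interval finite Hilbert
transform by Katsevich, Bertola and Tovbis \cite{KBT}, which uses a change of
variables, a B\'ezout matrix and the Fourier transform. A closed form of the
flow is also known \cite{H,EFRS}. What we contribute is the short route from
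one identity to the whole statement.

The other principal result of \cite{LMR}, Prop.\ 3 there, is that the product
states of \cite{KL} have geometric modular action on double cones in boundary
conformal QFT. Its proof uses the Connes spatial derivative of \cite{KL},
canonical endomorphisms and cocycles of intertwiners. In Sect.\
\ref{sec:bcft} we obtain it without these tools. The two sections are
independent, and neither uses a result of \cite{LMR}.

\section{The vacuum modular flow for $n$-intervals}
\label{sec:vac}

Let $E=\bigcup_{k=1}^n(a_k,b_k)\subset\RR$ with $a_1<b_1<\dots<a_n<b_n$. Up
to a M\"obius transformation, this is the general union of $n$ intervals of
the circle with disjoint closures. Let $\psi$ be the real free Fermi field.
Its vacuum $\omega$ is the quasifree state with
\be\label{vac}
  \omega(\psi(x)\psi(y))=\frac{-i}{x-y-i0}.
\ee
We write $\sigma_t$ for the vacuum modular group of the von Neumann algebra
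generated by the bounded operators $\psi(f)$, $f\in C_c^\infty(E)$. Test
functions are real throughout.

The uniformizing function of \cite{CH} and its partial fraction expansion are
\be\label{g}
  g(x):=-\prod_{k}\frac{x-a_k}{x-b_k}=-1+\sum_{m}\frac{r_m}{b_m-x},
  \qquad r_m=(b_m-a_m)\prod_{l\neq m}\frac{b_m-a_l}{b_m-b_l}.
\ee
Each $r_m$ is positive, because $b_m\notin[a_l,b_l]$ for $l\neq m$. Thus $g$
has positive derivative, and it increases from $0$ to $\infty$ on each
component of $E$. Let $x_j:\RR\to(a_j,b_j)$ be the diffeomorphism with
$g(x_j(\zeta))=e^\zeta$. A prime denotes $d/d\zeta$. Define the antisymmetric
matrix $K(\zeta)$ by
\be\label{K}
  K_{jj}=0,\qquad K_{jk}=2\pi\,\frac{\sqrt{x_j'\,x_k'}}{x_j-x_k}
  \quad(j\neq k).
\ee

\medskip

{\bf Proposition 1:} {\sl With $\zeta_t:=\zeta-2\pi t$, the vacuum modular
group acts by
\be\label{flow}
  \sqrt{x_j'(\zeta)}\;\sigma_t\big(\psi(x_j(\zeta))\big)
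  =\sum_k O_{jk}(t)\,\sqrt{x_k'(\zeta_t)}\;\psi(x_k(\zeta_t)),
\ee
as an identity of distributions in $\zeta$. The mixing matrix $O(t)$, which
also depends on $\zeta$, is orthogonal and is the solution of%
\footnote{The factors appear in the opposite order in \cite{LMR}; this was
corrected in \cite{RT}. For the symmetric unions treated in \cite{LMR} the
order does not matter, see Sect.\ \ref{sec:sym}.}
\be\label{ode}
  \dot O(t)=O(t)K(\zeta_t),\qquad O(0)=1.
\ee
For $t\neq0$ its entries are}
\be\label{closed}
  O_{jk}(t)=2\sinh(\pi t)\,
  \frac{\sqrt{x_j'(\zeta)\,x_k'(\zeta_t)}}{x_j(\zeta)-x_k(\zeta_t)}.
\ee

\subsection{An orthonormal frame}
\label{sec:frame}

Introduce the vectors
\be\label{e}
  e_j(\zeta):=e^{-\zeta/2}\sqrt{x_j'(\zeta)}\,
  \Big(\frac{\sqrt{r_m}}{b_m-x_j(\zeta)}\Big)_{m=1,\dots,n}\in\RR^n.
\ee

{\bf Lemma:} {\sl For $(j,\zeta)\neq(k,\eta)$,
\be\label{key}
  e_j(\zeta)\cdot e_k(\eta)=2\sinh\frac{\zeta-\eta}2\cdot
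  \frac{\sqrt{x_j'(\zeta)\,x_k'(\eta)}}{x_j(\zeta)-x_k(\eta)}.
\ee
For each $\zeta$, the $e_j(\zeta)$ form an orthonormal basis, and
$2\pi\,e_j'\cdot e_k=K_{jk}$.}

\medskip

{\it Proof:} By (\ref{g}),
\be\label{bez}
  \sum_m\frac{r_m}{(b_m-x)(b_m-y)}=\frac{g(x)-g(y)}{x-y}.
\ee
At $x=x_j(\zeta)$, $y=x_k(\eta)$ the numerator on the right is
$e^\zeta-e^\eta$, which gives (\ref{key}). For $j\neq k$, the right side of
(\ref{key}) vanishes at $\zeta=\eta$, with $\zeta$-derivative $K_{jk}/2\pi$.
For $j=k$ it tends to $1$ as $\eta\to\zeta$. So $e_j$ is a unit vector, and
therefore $e_j'\cdot e_j=0$.
\QED

\subsection{The KMS condition}
\label{sec:kms}

We use the standard characterization of quasifree modular groups.

\medskip

{\bf KMS criterion:} {\sl Let $\tau_t$ be a strongly continuous orthogonal
one-parameter group on $L^2(E,\RR)$ that preserves $C_c^\infty(E)$. Suppose
that for all $f,h\in C_c^\infty(E)$ there is a bounded continuous function
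$G$ on the strip $-1\leq\IM t\leq0$, holomorphic inside, such that for real
$t$
\be\label{kms}
  G(t)=\omega(\psi(f)\psi(\tau_th)),\qquad
  G(t-i)=\omega(\psi(\tau_th)\psi(f)).
\ee
Then $\sigma_t(\psi(f))=\psi(\tau_tf)$.}

\medskip

Indeed, Wick's theorem extends (\ref{kms}) to polynomials in the fields. So
$\omega$ is a KMS state of the CAR algebra for the automorphisms
$\psi(f)\mapsto\psi(\tau_tf)$. These then extend to the weak closure and
coincide there with the modular group; see \cite{A} and
\cite[Sect.\ 5.3.1]{BR}.

\medskip

{\it Proof of Prop.\ 1:} We expand test functions, and the field, in the
frame:
\be\label{hat}
  \wh f(\zeta):=\sum_j\sqrt{x_j'}\;f(x_j)\,e_j,\qquad
  \chi(\zeta):=\sum_j\sqrt{x_j'}\;\psi(x_j)\,e_j.
\ee
Since the $e_j$ are an orthonormal basis, $f\mapsto\wh f$ is an
$L^2$-isometric bijection of $C_c^\infty(E)$ onto $C_c^\infty(\RR,\RR^n)$,
and $\psi(f)=\int\wh f\cdot\chi\,d\zeta$.

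By the Sokhotski-Plemelj formula, (\ref{vac}) means
\be\label{pv}
  \omega(\psi(f)\psi(h))=\pi\int fh\,dx-\frac i2\iint
  \frac{f(x)h(y)-h(x)f(y)}{x-y}\,dx\,dy.
\ee
We have antisymmetrized the principal value, so that the integrand is
bounded. Substitute $x=x_j(\zeta)$, $y=x_k(\eta)$ on the components of
$E\times E$. By (\ref{key}), the right side becomes
\[
  \pi\int\wh f\cdot\wh h\,d\zeta-\frac i2\iint
  \frac{\wh f(\zeta)\cdot\wh h(\eta)-\wh h(\zeta)\cdot\wh f(\eta)}
  {2\sinh\frac{\zeta-\eta}2}\,d\zeta\,d\eta,
\]
and the Sokhotski-Plemelj formula, read backwards, gives
\be\label{thermal}
  \omega(\psi(f)\psi(h))=\iint
  \frac{-i\,\wh f(\zeta)\cdot\wh h(\eta)}{2\sinh\frac{\zeta-\eta-i0}2}
  \,d\zeta\,d\eta.
\ee

Now define $\tau_t$ by $\wh{\tau_th}(\eta)=\wh h(\eta+2\pi t)$, and put
\[
  G(t):=\iint\frac{-i\,\wh f(\zeta)\cdot\wh h(\eta)}
  {2\sinh\big(\frac{\zeta-\eta}2+\pi t\big)}\,d\zeta\,d\eta
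  \qquad(-1<\IM t<0).
\]
This is an integral of Cauchy type with a smooth, compactly supported
density. It is therefore holomorphic and continuous up to the boundary, and
it is bounded because it decays as $\mathrm{Re}\,t\to\pm\infty$. By
(\ref{thermal}), its upper boundary value is $\omega(\psi(f)\psi(\tau_th))$.
Since $\sinh(w-i\pi)=\sinh(-w)$, its lower boundary value is
$\omega(\psi(\tau_th)\psi(f))$. The KMS criterion gives
$\sigma_t(\psi(f))=\psi(\tau_tf)$, that is,
\be\label{shift}
  \sigma_t(\chi(\zeta))=\chi(\zeta_t).
\ee

The scalar product of (\ref{shift}) with $e_j(\zeta)$ is (\ref{flow}), with
\[
  O_{jk}(t)=e_j(\zeta)\cdot e_k(\zeta_t).
\]
This matrix relates two orthonormal bases, so it is orthogonal, and $O(0)=1$.
Formula (\ref{closed}) is (\ref{key}). Finally, the Lemma says that
$-2\pi e_k'=\sum_le_lK_{lk}$, which is (\ref{ode}).
\QED

\subsection{Symmetric $n$-intervals}
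\label{sec:sym}

To compare with \cite{LMR}, write $x=\tan\frac\xi2$ with $|\xi|<\pi$, and
$z=e^{i\xi}$. Suppose that $E$ is the set where $z^n$ lies in a given arc
$(U,V)$, and let $\xi_j$ be the angle of $x_j$.

\medskip

{\bf Corollary:} {\sl For symmetric $E$, one has
$O(t)=e^{(\xi_1(\zeta_t)-\xi_1(\zeta))\,\Omega}$, where $\Omega_{jj}=0$ and
$\Omega_{jk}=1/\big(2\sin\frac{(k-j)\pi}n\big)$ for $j\neq k$. In particular,
$O(t)$ commutes with $K(\zeta_t)$.}

\medskip

{\it Proof:} The rational functions $g$ and $(z^n-U)/(z^n-V)$ have the same
zeros and poles, so they are proportional. Thus $g$ depends only on $z^n$,
and $\xi_j=\xi_1+2\pi(j-1)/n$. In angular variables, (\ref{K}) reads
$K_{jk}=2\pi\sqrt{\xi_j'\xi_k'}\big/\big(2\sin\frac{\xi_j-\xi_k}2\big)$.
Hence $K(\zeta_t)=\Omega\,\frac d{dt}\xi_1(\zeta_t)$, and (\ref{ode})
integrates to the stated exponential.
\QED

This is the formula proved in \cite[Sect.\ 3.1]{LMR}, where the intervals are
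numbered from right to left.

\section{Geometric modular flow in boundary CFT}
\label{sec:bcft}

Let $A$ be a completely rational, diffeomorphism covariant chiral net,
restricted to $\RR\subset S^1$, and let $\omega$ now denote its vacuum. In
particular $A$ is split and strongly additive. The latter means that removing
a point from an interval does not change the algebra generated. For an open
set $S$, let $A(S)$ be generated by the algebras of the components of $S$.

A bounded $2$-interval $E=I_-\cup I_+$, $I_-<I_+$, determines the double cone
$O_E=\{(t,x):t\pm x\in I_\pm\}$ in the halfspace $x>0$. A boundary CFT
\cite{LR} is an isotonous net of von Neumann algebras $B_+(O_E)\supset A(E)$,
in a locally normal representation of $A$. As in \cite[Prop.\ 3]{LMR}, we take
it to be diffeomorphism invariant. We need the following two properties.

\medskip

(a) {\em Locality:} $B_+(O_E)$ commutes with $A(J)$ for every bounded
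interval $J$ disjoint from $E$.

(b) {\em Diffeomorphism invariance:} if the diffeomorphism $\gamma$ is
supported in a bounded interval $J$, its implementer $U(\gamma)\in A(J)$
satisfies $\Ad U(\gamma)(B_+(O_E))=B_+(O_{\gamma E})$. Along the flow of a
compactly supported vector field, the implementers can be chosen strongly
continuous.

\subsection{Double cone algebras as relative commutants}

Let $F\subset E$ be a $2$-interval with one component in each of $I_\pm$.
The $O_F$ are precisely the double cones contained in $O_E$.

\medskip

{\bf Lemma:} $\;B_+(O_F)=B_+(O_E)\cap A(E\setminus\ovl F)'$.

\medskip

{\it Proof:} The inclusion ``$\subset$'' follows from isotony and (a). Let
$b$ belong to the right side. By (a) and strong additivity, $b$ commutes with
$A(J)$ for every bounded interval $J$ disjoint from $F$.

Let $\delta_s$ be the flow of a compactly supported vector field that points
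out of $F$ at its four endpoints, so that $\ovl F\subset\delta_sF$ for $s>0$.
Given $s>0$, choose a diffeomorphism $\gamma$ with compact support in
$\RR\setminus\ovl F$ that moves the endpoints of $E$ so close to $F$ that
$\gamma E\subset\delta_sF$. It is a product of three diffeomorphisms, one for
each component of $\RR\setminus\ovl F$, and their implementers commute with
$b$. By (b),
\[
  b=U(\gamma)\,b\,U(\gamma)^*\in B_+(O_{\gamma E})\subset B_+(O_{\delta_sF}).
\]
Hence $U(\delta_s)^*\,b\,U(\delta_s)\in B_+(O_F)$, and $s\to0$ gives
$b\in B_+(O_F)$.
\QED

\subsection{Product states}

Fix an interval $I\subset S^1$ and orientation preserving diffeomorphisms
$\gamma_\pm$ of $S^1$ with $\gamma_\pm I_\pm=I$. By the split property,
$A(E)\cong A(I_-)\otimes A(I_+)$ carries the faithful normal state
\[
  \varphi_E:=(\omega\circ\Ad U(\gamma_-))\otimes(\omega\circ\Ad U(\gamma_+)).
\]
The vacuum modular group of $A(I)$ is $\Ad U(\Lambda_I(-2\pi t))$, where
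$\Lambda_I$ is the group of M\"obius dilations of $I$ \cite{BGL,GF}. Define a
flow on $E$ by
\[
  f_t:=\gamma_\pm\inv\circ\Lambda_I(-2\pi t)\circ\gamma_\pm
  \qquad\hbox{on }I_\pm.
\]

{\bf Proposition 2:} {\sl Let ${\cal E}:B_+(O_E)\to A(E)$ be a faithful
normal conditional expectation, and $\varphi=\varphi_E\circ{\cal E}$. Then
$\sigma_t^\varphi(B_+(O_F))=B_+(O_{f_tF})$ for every double cone
$O_F\subset O_E$.}

\medskip

{\it Proof:} Since $\varphi\circ{\cal E}=\varphi$, Takesaki's theorem
\cite[Chap.\ IX, Thm.\ 4.2]{T} says that $\sigma^\varphi$ preserves $A(E)$
and restricts there to $\sigma^{\varphi_E}$. The latter is the tensor product
of the groups
$\Ad\big(U(\gamma_\pm)^*\,U(\Lambda_I(-2\pi t))\,U(\gamma_\pm)\big)$. So the
automorphism $\sigma^\varphi_t$ of $B_+(O_E)$ maps $A(E\setminus\ovl F)$ onto
$A(E\setminus\ovl{f_tF})$. It then also maps the relative commutant of the
first algebra onto that of the second. By the Lemma, this is the claim.
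\QED

Prop.\ 3 of \cite{LMR} is the case where $\gamma_\pm$ agree on $I_\pm$ with
$z\mapsto z^2$, preceded by a M\"obius transformation that makes $E$
symmetric. The expectation in the state considered there is
${\cal E}=\eps_E\circ\eps$, where $\eps$ maps $B_+(O_E)$ into
$\wh A(E):=A(S^1\setminus\ovl E)'$, and $\eps_E$ maps $\wh A(E)$ onto $A(E)$.

\medskip

{\bf Remark:} {\sl Diffeomorphism invariance has to be understood as a
property of $B_+$, as in (b), and not only of $A$. Suppose that the
$\mu$-index of $A$ exceeds $1$, so that $\wh A(E)\neq A(E)$ for all
$2$-intervals. The quantity $m(E)=\int_{I_-}\int_{I_+}(x-y)^{-2}\,dx\,dy$ is
monotone and M\"obius invariant. Setting $B_+(O_E)=\wh A(E)$ if $m(E)>1$, and
$B_+(O_E)=A(E)$ otherwise, thus defines a local M\"obius covariant net. Take
$\ovl F\subset E$ with $m(F)>1$. Prop.\ 2, applied to the net $\wh A$, gives
$\sigma^\varphi_t(B_+(O_F))=\wh A(f_tF)$. For large $t$ this differs from
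$B_+(O_{f_tF})=A(f_tF)$, because $m(f_tF)\to0$.}

\section{Loose ends}

In both proofs the modular group is obtained from a simpler one. For the
Fermi vacuum it is the translation (\ref{shift}), and the mixing only records
how the frame $e_j(\zeta)$ turns with $\zeta$. In boundary CFT it is the flow
of the chiral subalgebra, which determines the relative commutants.

The first argument also shows where it depends on the model. Identity
(\ref{bez}) factorizes the first power of $1/(x-y)$. For the current, whose
two-point function is the square, one would have to use the vectors
$e_j\otimes e_j$. These are still orthonormal, but for $n>1$ their span moves
with $\zeta$, because $K_{jk}\neq0$ for $j\neq k$. The translation in $\zeta$
therefore leaves the space of test functions of the current. This reflects
the ``charge splitting'' of \cite{LMR}. The method does not determine the
vacuum modular group of the current algebra, for which we refer to
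\cite{ACHP}.

\end{document}
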